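\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{C}\mathsf{P}}
\newcommand{\pb}{\mathcal G}

\begin{document}

\title{Multi-dimensional consistency of TCD maps via ratios of minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Outline}
The goal of this note is a short proof of the central theorem of Affolter's
thesis \cite[Section 2.8]{Aff23}: triple crossing diagram maps (TCD maps) are
multi-dimensionally consistent. This means that a sequence of local moves which
restores the diagram also restores the map. The thesis deduces from it the
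consistency of Q-nets, Darboux maps, line complexes and line compounds.

We recall the definitions in Section \ref{sec:tcd}. Section \ref{sec:labels}
contains the topological part of the proof and Section \ref{sec:minors} the
algebraic part. The two are combined in Section \ref{sec:consistency}. In
Section \ref{sec:section}, which is independent of the rest, we also shorten the
proof of the theorem that links the two cluster structures of a TCD map.

\subsection{Summary}
The proof in the thesis starts from a theorem of Balitskiy and Wellman
\cite{BW20}, conjectured by Thurston, that the cycles of the flip graph are
generated by certain 4-, 5- and 10-cycles. These are then checked separately, by
incidence geometry and Desargues' theorem, or by calculation in dimension one.
The later account \cite{AGGR26} also goes through the elementary cycles and
Desargues' theorem. A second route is to recover a configuration from its
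boundary, which the moves do not touch. This amounts to inverting the boundary
measurement map, and rests on the theory of positroids
\cite{Pos06,MS17,AGPR24}.

We need neither the flip graph nor a reconstruction from the boundary. Every
point of a TCD map is labeled by a set $I$ of strands. We write down a ratio
$x_I$ of two minors of a matrix of indeterminates, and make two observations.
\begin{enumerate}
\item The $x_I$ obey the rule for the local moves. This solution is consistent
for a trivial reason: it depends only on the label.
\item The $x_I$ that occur in one diagram are algebraically independent.
\end{enumerate}
Consistency is an identity between rational functions of the initial data. It
holds for algebraically independent initial data, and so it holds always. The
only result on TCDs that we quote is Thurston's description of minimal diagrams,
which may equally well be taken as their definition.

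Several ingredients have appeared before. Ratios of determinants are well known
solutions of the dSKP equation, see for example \cite{HKM11}. Geometrically,
$x_I$ is a projection of the intersection point of hyperplanes attached to the
strands, as in \cite{AGPR24} and \cite[Section 11.1]{Aff23}. Reading strand
labels as minors goes back to Scott \cite{Sco06}. The statement of Lemma
\ref{lem:separated} is known from \cite{Sco06,OPS15}, and we give a direct proof.
Lemma \ref{lem:multiset} and its use with diagonal leading terms are a special
case of work of Petersen, Pylyavskyy and Speyer \cite{PPS10}, see also
\cite{SSW17}; we prove the case we need. We are not aware of an earlier
derivation of the consistency of TCD maps along these lines.

\subsection{List of results}
\begin{description}
\item[R1) Multi-dimensional consistency] Along any sequence of moves, the
position of a point depends only on its label (Theorem \ref{th:main}). One
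argument covers all dimensions. Flip-genericity is not assumed, which confirms
an expectation expressed in \cite[Section 2.8]{Aff23}.
\item[R2) Sections] The affine cluster structure of a TCD map is the projective
cluster structure of its section, again without flip-genericity (Theorem
\ref{th:section}).
\end{description}

\section{TCD maps and local moves}\label{sec:tcd}

A \emph{triple crossing diagram (TCD)} is a finite family of oriented curves in
a disc, the \emph{strands}. Each strand is closed or joins two boundary points,
exactly three strands cross at every intersection point, and the strands orient
each face either clockwise or counterclockwise. Around a crossing, incoming and
outgoing directions therefore alternate. The counterclockwise faces, including
those at the boundary, are called \emph{white vertices}, and the crossings are
called \emph{black vertices}. Incidence makes them a planar bipartite graph
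$\pb$ with trivalent black vertices.

A TCD is \emph{minimal} if its faces are discs and it has the fewest crossings
among all TCDs with the same matching of endpoints.

\begin{theorem}[{\cite[Theorem 7]{Thu17}}]\label{th:thurston}
In a minimal TCD no strand is closed, no strand intersects itself, and no two
strands pass through two crossings in the same order.
\end{theorem}

All TCDs in this note are minimal. We number the strands $1,\dots,n$ in the
cyclic order of their in-endpoints.

\begin{definition}
A \emph{TCD map} $T$ assigns a point of $\CP^N$ to every white vertex, such that
the three points around each crossing are distinct and collinear.
\end{definition}

A \emph{2-2 move} rearranges the strands in a small disc around a bigon, so that
the two other strands through its corners bound a bigon of the same orientation.
It preserves the matching of endpoints in that disc and the number of crossings,
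and hence minimality. It acts on TCD maps as follows \cite[Section 2.6]{Aff23}.

\begin{definition}\label{def:moves}
At a clockwise bigon the move is the \emph{spider move}. It keeps all white
vertices and all points.

At a counterclockwise bigon $w_0$ the move is the \emph{resplit}. Here $w_0$
shares one crossing with white vertices $w_1,w_2$ and one with $w_3,w_4$. It is
replaced by a bigon $w_0'$ that shares one crossing with $w_1,w_4$ and one with
$w_2,w_3$. Up to a common factor, there are unique lifts $R_i\in\C^{N+1}$ of the
points $T(w_i)$ that satisfy the first two of the equations
\begin{equation}\label{eq:resplit}
R_1+R_2+R_3+R_4=0,\qquad T(w_0)=[R_1+R_2],\qquad \tilde T(w_0')=[R_1+R_4].
\end{equation}
The third defines the new point. All other points are kept.
\end{definition}

A move is \emph{defined} if its outcome is again a TCD map. A TCD map is
\emph{flip-generic} if every sequence of moves starting from it is defined.

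Let us write out the resplit on a projective line, over an arbitrary field.
Assume that the points at $w_0,\dots,w_4,w_0'$ have finite coordinates
$x_0,\dots,x_4,x_0'$, with $x_1\ne x_2$ and $x_3\neq x_4$. Scale the lifts so
that $R_1+R_2=(x_0,1)=-R_3-R_4$. Then $R_1=\lambda\,(x_1,1)$ and
$R_4=\nu\,(x_4,1)$, and \eqref{eq:resplit} gives
\begin{equation}\label{eq:dskp}
x_0'=\frac{\lambda x_1+\nu x_4}{\lambda+\nu},\qquad\text{where}\quad
\lambda=\frac{x_0-x_2}{x_1-x_2},\quad \nu=\frac{x_0-x_3}{x_3-x_4}.
\end{equation}
Note that $\lambda+\nu\neq0$, because $x_0'$ is finite. Equation \eqref{eq:dskp}
is the dSKP equation solved for $x_0'$.

\section{Strand labels}\label{sec:labels}

\begin{definition}
The \emph{label} $I(w)\subset\{1,\dots,n\}$ of a face $w$ is the set of strands
that have $w$ on their right.
\end{definition}

Every segment of a strand has a white face on its left and a clockwise face on
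its right, and the label of the latter has one more element. So the labels of
all white vertices have the same size $k$. Their indicator vectors lie in a
translate of the lattice $A_{n-1}=\{z\in\Z^n:\sum z_i=0\}$. We abbreviate
$S\cup\{a,b\}$ by $Sab$.

\begin{lemma}\label{lem:moves}
A white vertex that survives a move keeps its label. In a resplit, there are a
set $S$ and four distinct strands $a,b,c,d\notin S$ such that
\[
w_0,\ w_1,\ w_2,\ w_3,\ w_4,\ w_0'\quad\text{have the labels}\quad
Sac,\ Sab,\ Sad,\ Scd,\ Scb,\ Sbd.
\]
\end{lemma}
\begin{proof}
A surviving face contains points outside the small disc of the move, and these
stay on the same side of every strand.

Each of the three white faces at a crossing lies to the left of the two strands
that bound it there and to the right of the third. So their labels arise from a
common set by adding one of the three strands. Let $b,d$ bound $w_0$. Let $c$ be
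the third strand at the crossing with $w_1,w_2$, and $a$ the third strand at the
other crossing. Since $b$ and $d$ pass through the two crossings in opposite
orders, Theorem \ref{th:thurston} shows that $a,b,c,d$ are distinct. Thus
$I(w_0)=Sac$, and after possibly exchanging the names $b,d$ we have $I(w_1)=Sab$
and $I(w_2)=Sad$. The labels of $w_3,w_4$ are $Scd,Scb$. They come in this order
because $w_1$ and $w_4$ share a crossing after the move. Finally, $I(w_0')$
contains $I(w_1)\cap I(w_4)=Sb$ and $I(w_2)\cap I(w_3)=Sd$, so it is $Sbd$.
\end{proof}

For an oriented simple arc $\alpha$ across the disc, let $r_\alpha$ be the
function that is $1$ to the right of $\alpha$ and $0$ to the left.

\begin{lemma}\label{lem:wedge}
Let $s,t$ be two strands through a crossing $o$. Let $\gamma$ follow $s$ from
its in-endpoint to $o$, and then follow $t$ backwards to its in-endpoint. Then
$\gamma$ is a simple arc, and $r_\gamma=r_s$ wherever $r_s\neq r_t$.
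\end{lemma}
\begin{proof}
Let $\delta$ follow $t$ backwards from its out-endpoint to $o$, and then follow
$s$ to its out-endpoint. Both $\gamma$ and $\delta$ are simple by Theorem
\ref{th:thurston}. The functions $r_s-r_t$ and $r_\gamma+r_\delta$ have the same
jump across every segment of $s$ and $t$, so they differ by a constant. The
first takes both values $\pm1$ near $o$, and the second has values in
$\{0,1,2\}$. Hence $r_s-r_t=r_\gamma+r_\delta-1$, which implies the claim.
\end{proof}

\begin{definition}[\cite{LZ98}]
Two $k$-sets $I,J$ are \emph{weakly separated} if there are no $a<b<c<d$ with
$a,c$ in one of the sets $I\setminus J$, $J\setminus I$ and $b,d$ in the other.
\end{definition}

\begin{lemma}\label{lem:separated}
The labels $I,J$ of two different white vertices $w,w'$ of a minimal TCD are
different and weakly separated.
\end{lemma}
\begin{proof}
Pick interior points $p\in w$ and $q\in w'$. Complete the disc to a sphere by
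attaching a closed disc $E$. The sphere without $p$ and $q$ is a cylinder. Its
universal cover is a plane, in which $E$ lifts to disjoint discs $E_j$,
$j\in\Z$. For a simple arc $\alpha$ across the original disc, let $\hat\alpha$
be the lift that starts on $E_0$. Closing $\alpha$ inside $E$ gives a Jordan
curve, which goes once around the cylinder if it separates $p$ from $q$, and is
contractible otherwise. So, with the appropriate direction of numbering,
\[
\hat\alpha\ \text{ ends on }E_j,\qquad j=r_\alpha(p)-r_\alpha(q).
\]
Applied to the arc $\gamma$ of Lemma \ref{lem:wedge}, this shows that
\begin{equation}\label{eq:meet}
\hat s\text{ and }\hat t\text{ meet above }o
\quad\Longleftrightarrow\quad r_\gamma(p)=r_\gamma(q).
\end{equation}

We show weak separation first. Let $s\in I\setminus J$ and $t\in J\setminus I$.
Then $\hat s$ ends on $E_1$ and $\hat t$ ends on $E_{-1}$. At any crossing of
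$s$ and $t$, Lemma \ref{lem:wedge} gives $r_\gamma(p)=1$ and $r_\gamma(q)=0$, so
$\hat s$ and $\hat t$ are disjoint. For $a,c\in I\setminus J$ and
$b,d\in J\setminus I$, the path-connected sets $\hat a\cup E_1\cup\hat c$ and
$\hat b\cup E_{-1}\cup\hat d$ are therefore disjoint. Both avoid the interior of
$E_0$. By the Jordan curve theorem, the starting points of $\hat a,\hat c$ do
not alternate with those of $\hat b,\hat d$ along $\partial E_0$.

Now suppose that $I=J$. Then $\hat s$ starts and ends on $E_0$ for every strand
$s$. Consider a corner $o$ of $w$ between strands $s$ and $s'$, and let $t$ be
the third strand through $o$. The point $p$ is to the left of $s,s'$ and to the
right of $t$, and hence so is $q$. By Lemma \ref{lem:wedge} and \eqref{eq:meet},
both $\hat s$ and $\hat s'$ meet $\hat t$ above $o$, so they meet each other
there. Thus the lifts of the strands that bound $w$, together with
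$\partial E_0$, contain a closed lift of $\partial w$. This is impossible,
because $\partial w$ winds once around $p$ and not around $q$.
\end{proof}

\section{Ratios of minors and the dSKP equation}\label{sec:minors}

\begin{definition}
Let $(m_{r,i})$ be a matrix of indeterminates with rows $r=0,\dots,k$ and
columns $\psi_0,\psi_1,\dots,\psi_{n+1}$, and let $K=\C(m_{r,i})$. For a subset
$I=\{i_1<\dots<i_k\}$ of $\{1,\dots,n\}$ we set
\[
x_I=\frac{\det(\psi_0,\psi_{i_1},\dots,\psi_{i_k})}
{\det(\psi_{i_1},\dots,\psi_{i_k},\psi_{n+1})}\in K.
\]
\end{definition}

Order the monomials lexicographically, with the variables listed row by row.
Then the leading monomial of a maximal minor is the product of its diagonal
entries. Leading monomials are multiplicative, and thus extend to quotients of
polynomials. The leading monomial of $x_I$ is
\begin{equation}\label{eq:lead}
y_0\,y_{1,i_1}\cdots y_{k,i_k},\qquad\text{where}\quad
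y_0=\frac{m_{0,0}}{m_{k,n+1}},\quad y_{r,i}=\frac{m_{r,i}}{m_{r-1,i}}.
\end{equation}
There is no multiplicative relation among $y_0$ and the $y_{r,i}$ with
$1\le r\le k$, $1\le i\le n$. In particular, the $x_I$ are pairwise different.

\begin{lemma}\label{lem:solution}
Let $|S|=k-2$ and let $a,b,c,d\notin S$ be distinct. Then \eqref{eq:dskp} holds
for
\[
(x_0,x_1,x_2,x_3,x_4,x_0')=(x_{Sac},x_{Sab},x_{Sad},x_{Scd},x_{Scb},x_{Sbd}).
\]
\end{lemma}
\begin{proof}
Write $\psi_S$ for the columns indexed by $S$, and consider the alternating
bilinear map
\[
\langle u,v\rangle=
\big(\det(\psi_0,\psi_S,u,v),\ \det(\psi_S,u,v,\psi_{n+1})\big)\in K^2.
\]
It depends on $u,v$ only modulo the span of $\psi_S$. Any $k+1$ columns form a
basis of $K^{k+1}$, so there are non-zero multiples $u_a,u_b,u_c,u_d$ of
$\psi_a,\psi_b,\psi_c,\psi_d$ whose sum lies in that span. For $i\ne j$ the
vector $\langle u_i,u_j\rangle$ is a non-zero multiple of $(x_{Sij},1)$. Put
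\[
R_1=\langle u_a,u_b\rangle,\quad R_2=\langle u_a,u_d\rangle,\quad
R_3=\langle u_c,u_d\rangle,\quad R_4=\langle u_c,u_b\rangle.
\]
Their sum is $\langle u_a+u_c,u_b+u_d\rangle=0$. Moreover,
$R_1+R_2=\langle u_c,u_a\rangle$ and $R_1+R_4=\langle u_b,u_d\rangle$. These are
the equations \eqref{eq:resplit}, and \eqref{eq:dskp} follows.
\end{proof}

\begin{lemma}\label{lem:multiset}
A finite multiset of pairwise weakly separated $k$-subsets of $\{1,\dots,n\}$ is
determined by its cardinality and the numbers $e_{r,i}$ of members whose $r$-th
smallest element is $i$.
\end{lemma}
\begin{proof}
We recover the multiset of truncations $I\cap\{1,\dots,i\}$ by induction on $i$.
For $i=0$ it is given by the cardinality. In the step from $i-1$ to $i$, exactly
$e_{r,i}$ of the truncations of size $r-1$ receive the element $i$. It suffices
to show that these are the largest ones, where $A>B$ means that the maximum of
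the symmetric difference of $A$ and $B$ lies in $A$.

Let $I\ni i$ and $J\not\ni i$ be members whose truncations $A,B$ at $i-1$ have
the same size, and suppose that $B>A$. Then there are $a\in A\setminus B$ and
$b\in B\setminus A$ with $a<b<i$. Since $|I|=|J|$ and $I$ has one more element
up to $i$, there is also some $d>i$ in $J\setminus I$. Now $a<b<i<d$ contradicts
weak separation.
\end{proof}

\begin{lemma}\label{lem:independent}
The elements $x_{I(w)}$, where $w$ runs through the white vertices of a minimal
TCD, are algebraically independent over $\C$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:separated}, different monomials in the $x_{I(w)}$ correspond
to different multisets of pairwise weakly separated sets. By \eqref{eq:lead},
the leading monomial of such a product is $y_0^{e}\prod y_{r,i}^{e_{r,i}}$,
where $e$ is the cardinality of the multiset. These leading monomials are
pairwise different by Lemma \ref{lem:multiset}. So in a non-trivial linear
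combination, brought to a common denominator, the largest of them cannot cancel.
\end{proof}

\section{Multi-dimensional consistency}\label{sec:consistency}

\begin{theorem}\label{th:main}
Let $T_0,T_1,\dots,T_L$ be TCD maps from minimal TCDs to $\CP^N$, each obtained
from its predecessor by a move. If a white vertex $w$ of $T_i$ and a white
vertex $w'$ of $T_j$ have the same label, then $T_i(w)=T_j(w')$.
\end{theorem}
\begin{proof}
Only finitely many points occur in the sequence. A generic linear map
$\C^{N+1}\to\C^2$ sends them injectively to finite points of $\CP^1$, and it
preserves the equations \eqref{eq:resplit}. We may therefore assume that all
$T_i$ take values in $\C$, and that the resplits are given by \eqref{eq:dskp}.

Attach a variable $z_v$ to each white vertex $v$ of $T_0$, and perform the same
moves on these variables, using \eqref{eq:dskp}. This attaches a rational
function $\varphi_i(w)\in\C(z)$ to each white vertex $w$ of $T_i$. Indeed, by
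induction on $i$, no denominator in \eqref{eq:dskp} vanishes at the point
$z=T_0$, and $\varphi_i(w)$ is regular there with value $T_i(w)$.

By Lemma \ref{lem:independent}, the substitution $z_v\mapsto x_{I(v)}$ defines
an embedding of fields $\C(z)\to K$. By Lemmas \ref{lem:moves} and
\ref{lem:solution} and induction on $i$, it sends $\varphi_i(w)$ to $x_{I(w)}$.
Hence $I(w)=I(w')$ implies $\varphi_i(w)=\varphi_j(w')$. Evaluating at $z=T_0$
proves the claim.
\end{proof}

Moves are reversible, so two sequences that start at $T_0$ can be joined into
one. Consequently, all TCD maps that can be reached from $T_0$ are restrictions
of a single map, defined on a subset of the lattice of labels. Since the labels
are determined by the diagram, we obtain in particular the theorem of the
thesis.

\begin{corollary}
TCD maps on minimal TCDs are multi-dimensionally consistent: if a sequence of
moves is defined and returns to the initial TCD, then it returns to the initial
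TCD map. For a flip-generic TCD map this applies to every cycle of the flip
graph.
\end{corollary}

\section{Cluster variables and sections}\label{sec:section}

We close with the relation between the two cluster structures. In
\cite[Section 6.2]{Aff23} it is proven by calculating with difference vectors,
after both the map and its section have been brought into a special form by
moves. We keep the difference vectors, and observe that the calculation can be
done in place. This removes the moves, and with them the assumption of
flip-genericity.

Let $H$ be a hyperplane that contains no point of $T$, and use an affine chart
with $H$ at infinity. After choosing lifts $R(w)$, each black vertex $b$ carries
a linear relation $\sum_w\mu(b,w)R(w)=0$.

\begin{definition}[{\cite[Sections 5.3 and 5.7]{Aff23}}]
Let $f$ be an interior face of $\pb$ with boundary $b_1,v_1,\dots,b_m,v_m$.
Separately, let $w$ be an interior white vertex with neighbours $b_1,\dots,b_m$,
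where $b_j$ has neighbours $w,w_j,w_j'$. All lists are counterclockwise and
cyclic. Set
\[
X_f=(-1)^{m+1}\prod_{j=1}^m\frac{\mu(b_j,v_j)}{\mu(b_{j+1},v_j)},\qquad
Y_w=-\prod_{j=1}^m\frac{T(w_j)-T(w)}{T(w_j')-T(w)}.
\]
The \emph{projective cluster structure} $\mathbf{Pro}(T)$ consists of the $X_f$
and the quiver that joins the three faces at each black vertex in a
counterclockwise cycle. The \emph{affine cluster structure} $\mathbf{Aff}_H(T)$
consists of the $Y_w$ and the quiver that joins the three neighbours of each
black vertex in a clockwise cycle. In both quivers opposite arrows cancel, and
only interior faces, respectively interior white vertices, are kept.
\end{definition}

Note that $X_f$ does not depend on the scaling of lifts and relations. Now let
$N\geq2$ and let $T$ be \emph{1-generic}, meaning that any three white vertices
on a common face of $\pb$ have non-collinear images.

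\begin{definition}[{\cite[Section 4.2]{Aff23}}]
Join consecutive white boundary vertices of $\pb$, triangulate the polygon of
white vertices in each face, and subdivide each new connection by a black
vertex. The inner faces of the resulting graph $\pb^+$ are quads and hexagons.
The \emph{section} $\sigma_H(T)$ has a white vertex for each black vertex of
$\pb^+$, mapped to the point where the corresponding line meets $H$. It has a
black vertex for each inner face of $\pb^+$, and its edges are given by
incidence. Black vertices of degree two are then contracted.
\end{definition}

By construction, each interior face of the section surrounds exactly one
interior white vertex $w$ of $\pb$. We denote that face by $f_w$.

\begin{theorem}\label{th:section}
If $T$ is 1-generic, then $\mathbf{Pro}(\sigma_H(T))=\mathbf{Aff}_H(T)$.
\end{theorem}
\begin{proof}
Black vertices of degree two affect neither side, so we may work with $\pb^+$
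and skip the contractions. Indeed, such a vertex contributes two opposite arrows
to a quiver. In $Y_w$ it contributes a factor $1$, as $w_j=w_j'$. In $X_f$, with
equal lifts at its two neighbours, it contributes a factor $-1$ and increases
$m$ by one.

Let $b_1,\dots,b_m$ be the neighbours of $w$ in $\pb^+$. Put $e_j=T(w_j)-T(w)$
and write $T(w_j')-T(w)=\rho_je_j$. The vector $e_j$ is a lift of the point of
the section that belongs to $b_j$. The relation that belongs to the face between
$b_{j-1}$ and $b_j$ is
\[
e_j-\rho_{j-1}e_{j-1}-\big(T(w_j)-T(w_{j-1}')\big)=0.
\]
Here the last term is a lift of the third point if the face is a hexagon, and it
is zero if the face is a quad. Therefore
\[
X_{f_w}=(-1)^{m+1}\prod_j(-\rho_j)^{-1}=-\prod_j\rho_j^{-1}=Y_w.
\]

For the quivers, consider a corner $w,b,w'$ of an inner face of $\pb^+$,
traversed counterclockwise around the face. Then $w'$ follows $w$ clockwise
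around $b$. So the corner contributes the arrow $f_w\to f_{w'}$ to the
projective quiver of the section, and the arrow $w\to w'$ to the affine quiver
of $T$. This accounts for all arrows except those from corners of the outer
face, which join boundary vertices.
\end{proof}

\end{document}
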